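\documentclass{scrartcl}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\dpart}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}

\title{Plane hypermaps with a mixed boundary, by exchanging two edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary of a plane hypermap is described by a word in two letters, and the
hypermap is $k$-alternating when this word is made of $2k$ blocks. Eynard and
Orantin expressed the generating series of such hypermaps in terms of the case
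$k=1$. Lejeune recently recovered their formula from a differential equation,
and found that strongly connected hypermaps, or \emph{blobs}, obey a formula
with the same coefficients.

We give short, self-contained proofs of these three results. The main step is
to compare two boundary words which differ by the exchange of two adjacent
letters. Deleting one edge gives a quadratic relation in which no face weight
appears, and blobs satisfy the same relation up to a sign. One computation then
yields both formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General context}

Hypermaps are maps whose faces are properly colored in black and white. They
are the diagrams of the two-matrix model, and thereby describe the Ising model
on a random surface \cite[Chapter~8]{Eyn16}. Their enumeration becomes harder
when both colors occur along the boundary. In the planar case, Eynard and
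Orantin \cite{EO05} nevertheless reduced every mixed boundary to the one which
has a single interval of each color.

Following the treatment of the first two cases in \cite{BEL26}, Lejeune
\cite{Lej26} derived this reduction from a decomposition of pointed hypermaps.
He then showed, by a separate argument, that a reduction with the very same
coefficients holds for strongly connected hypermaps. The purpose of this
article is to prove these results more simply, in a way which explains why the
coefficients agree.

\subsection{Vocabulary}

A \emph{hypermap} is a finite connected graph embedded in the plane, up to
deformation, whose edges are oriented so that the contour of every inner face
is a closed directed path. Loops and multiple edges are allowed. An inner face
is \emph{white} if its contour runs clockwise, and \emph{black} otherwise.

Our hypermaps are rooted at a corner of the outer face. Starting from this
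corner, walk counterclockwise around the hypermap. Write $X$ for each edge
followed along its orientation, and $Y$ for each edge followed against it. The
result is the \emph{word} of the hypermap. A \emph{$k$-alternating} hypermap is
a hypermap together with a factorization of its word into $2k$ blocks,
\[
X^{a_1}Y^{b_1}\cdots X^{a_k}Y^{b_k},\qquad a_i,b_i\geqslant0 .
\]
The $2k$ marked corners of \cite{BEL26,Lej26} are the separations between
these blocks.

A hypermap is \emph{pointed} if it has a marked vertex, and \emph{accessibly
pointed} if moreover every vertex can reach the marked one by a directed path.
It is \emph{strongly connected}, or a \emph{blob}, if every vertex can reach
every other. A \emph{bridge} is an edge whose deletion disconnects the
hypermap.

\subsection{Weights and series}

We give a weight $t$ to each vertex, except the marked vertex if there is one,
and a weight $t_d^\circ$ (resp.\ $t_d^\bullet$) to each white (resp.\ black)
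face of degree $d\geqslant1$. Let $\R$ be the ring of formal power series over
$\Q$ in these variables. For a word $w$, we denote by
\[
\varphi(w),\qquad \alpha(w),\qquad \beta(w)\ \in\R
\]
the total weights of, respectively, the hypermaps, the accessibly pointed
hypermaps and the blobs with word $w$. The empty word $1$ corresponds to a
single vertex, so that $\varphi(1)=\beta(1)=t$ and $\alpha(1)=1$. We extend
$\varphi,\alpha,\beta$ linearly to noncommutative polynomials in $X,Y$. Moving
the root shows that they are \emph{cyclic}: they take the same value on $uv$
and on $vu$.

A block of arbitrary length is encoded by one of the series
\[
R_i:=\frac1{x_i-X}=\sum_{n\geqslant0}\frac{X^n}{x_i^{n+1}},\qquad
S_i:=\frac1{y_i-Y}=\sum_{n\geqslant0}\frac{Y^n}{y_i^{n+1}} .
\]
Applying our linear forms coefficientwise, we get the series studied in
\cite{Lej26}:
\begin{align*}
H_k(x_1,\dots,x_k;y_1,\dots,y_k)&:=\delta_{k,1}+\varphi(R_1S_1\cdots R_kS_k),\\
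A_k(x_1,\dots,x_k;y_1,\dots,y_k)&:=\alpha(R_1S_1\cdots R_kS_k),\\
B_k(x_1,\dots,x_k;y_1,\dots,y_k)&:=\beta(R_1S_1\cdots R_kS_k).
\end{align*}
Quotients are taken in the field of fractions of
$\R[\![x_1^{-1},y_1^{-1},\dots,x_k^{-1},y_k^{-1}]\!]$. Indices are read modulo
$k$. If the cyclic interval $a,a+1,\dots,b$ has $n\in[\![1,k]\!]$ elements, we
write $H(a\to b):=H_n(x_a,\dots,x_b;y_a,\dots,y_b)$.

\subsection{What was already known...}

\subsubsection{...about the formulas}

Recursions for $H_k$ which involve the face weights go back to Staudacher
\cite{Sta93}. Theorem~\ref{th:H} below is due to Eynard and Orantin
\cite{EO05}. They use the spectral curve to show that the loop equations have a
unique solution, then construct the coefficients and check their ansatz. A
residue recursion valid in every topology is given in \cite{EO07}.

Theorems~\ref{th:dH} and~\ref{th:B} are due to Lejeune \cite{Lej26}, and to
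Bouttier, Eynard and Lejeune \cite{BEL26} for $k\leqslant2$. In \cite{Lej26},
Theorem~\ref{th:dH} comes from a case analysis of the marked corners. It is
then integrated into Theorem~\ref{th:H}, using the slice decomposition and an
induction on auxiliary coefficients. Theorem~\ref{th:B} is deduced from
Theorem~\ref{th:H} through an inclusion--exclusion, a sign-reversing involution
and a study of the poles of $H_1$ on the spectral curve. None of these steps is
used here.

\subsubsection{...about the tools}

Deleting a boundary edge is Tutte's method \cite{Tut68}. For general hypermaps,
our exchange relation \eqref{eq:E} is a combinatorial form of the
Schwinger--Dyson equation associated with conjugating one matrix by a unitary
one; see \cite{Voi99,CGM09} for equations of this type. The recursion
\eqref{eq:rec} that we derive from it was found by Grosse and Wulkenhaar
\cite{GW14} in a different setting, the quartic matrix model, by means of a
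Ward identity. De Jong, Hock and Wulkenhaar \cite{JHW22} solved it in terms of
non-crossing diagrams, and observed that it also governs the series of
\cite{EO05}. The decomposition behind Theorem~\ref{th:dH} is that of
\cite{BEL26,Lej26}, and we only shorten its justification.

Our contribution is to obtain the recursion directly from an edge deletion, and
above all to show that blobs satisfy the exchange relation too
(Lemma~\ref{lem:blob}). To our knowledge this last fact is new.

\subsection{Results and outline}

The following statements are Theorem~1, Corollary~2 and Theorem~4 of
\cite{Lej26}. No bound on the face degrees is assumed.

\begin{thm}[\cite{Lej26}]\label{th:dH}
For $k\geqslant1$, and with $i_{p+1}:=i_1$, we have
\begin{equation}\label{eq:dH}
\dpart{H(1\to k)}{t}=\sum_{p=1}^k\ \sum_{1\leqslant i_1<\dots<i_p\leqslant k}
A_p(x_{i_1},\dots,x_{i_p};y_{i_1-1},\dots,y_{i_p-1})
\prod_{j=1}^pH(i_j\to i_{j+1}-1).
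\end{equation}
\end{thm}

Place $x_1,y_1,\dots,x_k,y_k$ in this order on a circle. A permutation
$\sigma\in\mathfrak S_k$ is \emph{plane} if the chords joining $x_i$ to
$y_{\sigma(i)}$ do not cross.

\begin{thm}[\cite{EO05}]\label{th:H}
For $k\geqslant1$, there are rational functions
$C_\sigma\in\Q(x_1,\dots,x_k,y_1,\dots,y_k)$, independent of the vertex and
face weights and equal to zero unless $\sigma$ is plane, such that
\begin{equation}\label{eq:H}
H_k(x_1,\dots,x_k;y_1,\dots,y_k)=\sum_{\sigma\in\mathfrak S_k}C_\sigma
\prod_{i=1}^kH_1(x_i;y_{\sigma(i)}).
\end{equation}
\end{thm}

\begin{thm}[\cite{Lej26}]\label{th:B}
For $k\geqslant2$, and with the same coefficients $C_\sigma$, we have
\begin{equation}\label{eq:B}
B_k(x_1,\dots,x_k;y_1,\dots,y_k)=-\sum_{\sigma\in\mathfrak S_k}C_\sigma
\prod_{i=1}^kH_1(x_i;y_{\sigma(i)})^{-1}.
\end{equation}
\end{thm}

We prove Theorems~\ref{th:dH} and~\ref{th:H}, independently of each other, in
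Section~\ref{sec:H}, and Theorem~\ref{th:B} in Section~\ref{sec:B}.
Section~\ref{sec:compl} contains two complements, neither of which is needed
for Theorems~\ref{th:H} and~\ref{th:B}. The first reproves the known symmetry
of $A_p$, which serves only to reorder its arguments in \eqref{eq:dH}. The
second shows that the $C_\sigma$ are unique and satisfy the relations by which
they are defined in \cite{Lej26}.

\section{Two formulas for $k$-alternating hypermaps}\label{sec:H}

\subsection{A few facts on boundary edges}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The bridges are the edges which have the outer face on both sides. Each
of them is read once as $X$ and once as $Y$. The hypermaps with word $uXvYw$
(or $uYvXw$) in which the two displayed letters are the same bridge correspond,
by deleting it, to arbitrary pairs of hypermaps with words $v$ and $uw$.
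\item A vertex can reach a vertex $o$ if and only if all the bridges which
separate them point towards $o$. In particular, the blobs are the hypermaps
without bridges.
\item If the displayed letter of $uYv$ is not a bridge, it borders a white
face. The hypermaps in which this face has degree $d$ correspond, by deleting
the edge, to arbitrary hypermaps with word $uX^{d-1}v$. The same holds with the
two letters and the two colors exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
An edge of an inner face lies on a closed directed path. Hence it is not a
bridge, and its endpoints can reach each other. An edge with the outer face on
both sides is a bridge by planarity. The boundary walk crosses it, goes around
the part which lies behind it, and crosses it back. This gives (i).

For (ii), take a simple unoriented path to $o$. Its bridges are the separating
ones, which cannot be avoided, and each of its other edges can be replaced by a
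directed path.

For (iii), an edge read as $Y$ runs clockwise, and so does its inner face. Once
the edge is deleted, the boundary walk follows the $d-1$ other edges of this
face along their orientation. The inverse operation draws an edge in the outer
face, from the end to the start of the walk $X^{d-1}$, so as to enclose this
walk in a new face. For $d=1$ the new edge is a loop.
\end{proof}

We shall also use the identities
\begin{equation}\label{eq:res}
XR_i=R_iX=x_iR_i-1,\qquad YS_i=S_iY=y_iS_i-1,\qquad
S_iS_j=\frac{S_i-S_j}{y_j-y_i}\quad(i\neq j),
\end{equation}
and the following \emph{splitting rule}. Summing over the choice of one letter
inside $S_i$ amounts to replacing $S_i$ by $S_iYS_i$, with the chosen letter in
the middle. Indeed, the word $Y^aYY^b$ has coefficient $y_i^{-a-1}y_i^{-b-1}$
in $S_i$. In the same way, $R_i$ splits as $R_iXR_i$.

\subsection{Pointed hypermaps and accessibility}

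Let $o$ be the marked vertex of a pointed hypermap. Contracting all the edges
other than bridges gives a tree. Call a bridge an \emph{exit} if, in this tree,
it points away from $o$ while all the bridges between it and $o$ point towards
$o$. By Lemma~\ref{lem:basic}(ii), deleting the exits leaves an accessibly
pointed hypermap around $o$, and one hypermap behind each exit. Conversely,
attach arbitrary hypermaps by outgoing bridges to outer corners of an
accessibly pointed hypermap. The exits of the result are exactly these bridges.

Along the boundary, an exit and the hypermap behind it are read as a factor
$XuY$. Therefore
\begin{equation}\label{eq:D}
\dpart{\varphi(w)}{t}=\sum\alpha(w')\,\varphi(u_1)\cdots\varphi(u_n).
\end{equation}
The sum runs over all sets of $n\geqslant0$ disjoint occurrences of factors
$Xu_1Y,\dots,Xu_nY$ in $w$, read cyclically, and $w'$ is the cyclic word left
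when they are erased.

\begin{proof}[Proof of Theorem~\ref{th:dH}]
Apply \eqref{eq:D} to $R_1S_1\cdots R_kS_k$. A factor begins in some $R_a$ and
ends in some $S_b$. It contains the separation between $R_i$ and $S_i$ exactly
when $i$ lies in the cyclic interval from $a$ to $b$, so disjoint factors
correspond to disjoint intervals. By the splitting rule, such an interval
contributes $\varphi(R_aS_a\cdots R_bS_b)$ and leaves $R_aS_b$ in the argument
of $\alpha$. An index $i$ which lies in no interval contributes $1$ and leaves
$R_iS_i$. We regard it as an interval with one element, counted by the term $1$
of $H_1$.

We are thus summing over all ways of cutting the cycle $1,\dots,k$ into
intervals, with first elements $i_1<\dots<i_p$. Each of them contributes
\[
\alpha(R_{i_1}S_{i_2-1}\,R_{i_2}S_{i_3-1}\cdots R_{i_p}S_{i_1-1})
\prod_{j=1}^pH(i_j\to i_{j+1}-1).
\]
This is \eqref{eq:dH} up to the order of the $y$-arguments of $A_p$. That order
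is irrelevant, since $\alpha(w)$ only depends on the numbers of $X$'s and $Y$'s
in $w$ (\cite[Theorem~1]{BEL26}, reproved in Proposition~\ref{prop:sym} below).
\end{proof}

\subsection{Exchanging two boundary letters}

\begin{Def}
A cyclic linear form $\tau$ with values in $\R$ satisfies the \emph{exchange
relation} if, for every word $f$,
\begin{equation}\label{eq:E}
\boxed{\tau(fXY)-\tau(fYX)=\sum_{f=uYv}\bigl(\tau(uY)\,\tau(v)-\tau(u)\,\tau(Yv)\bigr),}
\end{equation}
where the sum runs over the occurrences of $Y$ in $f$.
\end{Def}

\begin{lem}\label{lem:phi}
The form $\varphi$ satisfies the exchange relation.
\end{lem}

\begin{proof}
In $fXY$ and in $fYX$, delete the edge of the displayed $X$. It either borders
a black face, or is a bridge whose other side is the displayed $Y$, or is a
bridge whose other side lies in $f$. Lemma~\ref{lem:basic} gives
\begin{align*}
\varphi(fXY)&=\sum_{d\geqslant1}t_d^\bullet\,\varphi(fY^d)+t\,\varphi(f)+\sum_{f=uYv}\varphi(uY)\,\varphi(v),\\
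\varphi(fYX)&=\sum_{d\geqslant1}t_d^\bullet\,\varphi(fY^d)+t\,\varphi(f)+\sum_{f=uYv}\varphi(u)\,\varphi(vY),
\end{align*}
and we subtract.
\end{proof}

\subsection{From the exchange relation to a formula for $H_k$}

In this subsection, $\tau$ is any cyclic linear form satisfying \eqref{eq:E},
and
\[
T_k(x_1,\dots,x_k;y_1,\dots,y_k):=\delta_{k,1}+\tau(R_1S_1\cdots R_kS_k).
\]

\begin{prop}\label{prop:rec}
For $k\geqslant2$ we have
\begin{equation}\label{eq:rec}
\boxed{T_k(x_1,\dots,x_k;y_1,\dots,y_k)=\sum_{j=1}^{k-1}
\frac{P_j(y_j)\,Q_j(y_k)-P_j(y_k)\,Q_j(y_j)}{(x_k-x_1)(y_k-y_j)},}
\end{equation}
where
\[
P_j(y):=T_j(x_1,\dots,x_j;y_1,\dots,y_{j-1},y),\qquad
Q_j(y):=T_{k-j}(x_{j+1},\dots,x_k;y_{j+1},\dots,y_{k-1},y).
\]
\end{prop}

\begin{proof}
Let $W:=R_1S_1\cdots S_{k-1}R_k$. For $1\leqslant j<k$, write $W=U_jS_jV_j$,
where $U_j$ runs from $R_1$ to $R_j$ and $V_j$ runs from $R_{j+1}$ to $R_k$. By
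linearity, we may apply \eqref{eq:E} to $f=S_kWS_k$.

By \eqref{eq:res} we have $S_k(XY-YX)S_k=XS_k-S_kX$. Using cyclicity, the
left-hand side of \eqref{eq:E} is thus
\[
\tau\bigl((WX-XW)S_k\bigr)=(x_k-x_1)\,T_k-\tau(U_{k-1}S_{k-1}S_k)+\tau(V_1S_1S_k).
\]

On the right-hand side, consider a factor $S=S_i$ of $f$, and write $f=USV$. By
the splitting rule and \eqref{eq:res}, the letters of this factor contribute
\[
\tau(USY)\,\tau(SV)-\tau(US)\,\tau(YSV)=\tau(US)\,\tau(V)-\tau(U)\,\tau(SV).
\]
The initial $S_k$ gives $\tau(S_k)\tau(WS_k)-\tau(1)\tau(f)$, and the final
$S_k$ gives the opposite. Only $S_1,\dots,S_{k-1}$ remain, and equating the two
sides yields
\[
(x_k-x_1)\,T_k=\sum_{j=1}^{k-1}\Bigl[\tau(U_jS_jS_k)\bigl(\delta_{j,k-1}+\tau(V_jS_k)\bigr)
-\bigl(\delta_{j,1}+\tau(U_jS_k)\bigr)\tau(V_jS_jS_k)\Bigr].
\]
By the last identity of \eqref{eq:res}, the term of index $j$ equals
\[
\frac{P_j(y_j)-P_j(y_k)}{y_k-y_j}\,Q_j(y_k)-P_j(y_k)\,\frac{Q_j(y_j)-Q_j(y_k)}{y_k-y_j},
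\]
and the two products $P_j(y_k)Q_j(y_k)$ cancel.
\end{proof}

\begin{cor}\label{cor:T}
There are rational functions $C_\sigma\in\Q(x_1,\dots,x_k,y_1,\dots,y_k)$,
which do not depend on $\tau$ and vanish unless $\sigma$ is plane, such that
\[
T_k(x_1,\dots,x_k;y_1,\dots,y_k)=\sum_{\sigma\in\mathfrak S_k}C_\sigma\prod_{i=1}^kT_1(x_i;y_{\sigma(i)}).
\]
\end{cor}

\begin{proof}
We use induction on $k$, starting from $C_{\mathrm{Id}}=1$ for $k=1$. In each
product of \eqref{eq:rec}, the variables of the two factors form two
complementary arcs of the circle, with their induced cyclic orders. These arcs
are $(x_1,\dots,y_j)$ and $(x_{j+1},\dots,y_k)$ for the first product, and
$(y_k,x_1,\dots,x_j)$ and $(y_j,x_{j+1},\dots,x_k)$ for the second. Expand both
factors by the induction hypothesis. Non-crossing matchings of two
complementary arcs together form a plane permutation, and the coefficients so
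obtained do not involve $\tau$.
\end{proof}

By Lemma~\ref{lem:phi} we may take $\tau=\varphi$, which proves
Theorem~\ref{th:H}.

\section{The same formula for strongly connected hypermaps}\label{sec:B}

\subsection{Exchanging two letters in a blob}

Deleting an edge of a blob may create bridges, but only along the face which
has just been opened. This is enough to compare the words $fXY$ and $fYX$.

\begin{lem}\label{lem:blob}
The form $-\beta$ satisfies the exchange relation.
\end{lem}

\begin{proof}
For a word $f$ and $d\geqslant0$, let $\mathcal M_d(f)$ be the set of hypermaps
with word $fX^d$ in which every bridge has one side in the displayed block
$X^d$. Let $\mu_d(f)$ be its total weight.

When a walk $X^{d-1}$ is enclosed in a new white face, as in
Lemma~\ref{lem:basic}(iii), the bridges which disappear are exactly those with
a side on this walk, by Lemma~\ref{lem:basic}(i). So the result is a blob if
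and only if every bridge had a side on the walk. In particular, for every word
$u$,
\begin{equation}\label{eq:close}
\beta(uY)=\sum_{d\geqslant1}t_d^\circ\,\mu_{d-1}(u).
\end{equation}
Likewise, a blob with word $fXY$ is obtained from a hypermap with word $fX^d$
by enclosing all the letters of the block but the first. A blob with word $fYX$
is obtained by enclosing all of them but the last. Hence
\[
\beta(fXY)=\sum_{d\geqslant1}t_d^\circ\bigl(\mu_d(f)-F_d\bigr),\qquad
\beta(fYX)=\sum_{d\geqslant1}t_d^\circ\bigl(\mu_d(f)-L_d\bigr),
\]
where $F_d$ (resp.\ $L_d$) is the weight of the elements of $\mathcal M_d(f)$
in which the first (resp.\ last) letter of the block is a bridge.

The other side of this bridge is a letter $Y$ of $f$, say $f=uYv$. Deleting the
bridge leaves two hypermaps, with words $uX^{d-1}$ and $v$ in the first case,
and with words $u$ and $vX^{d-1}$ in the second. The condition which defines
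$\mathcal M_d(f)$ says precisely that all their bridges have a side in the
remaining block $X^{d-1}$. In particular, the piece which does not carry this
block is a blob. Thus
\[
F_d=\sum_{f=uYv}\mu_{d-1}(u)\,\beta(v),\qquad
L_d=\sum_{f=uYv}\beta(u)\,\mu_{d-1}(v).
\]
Summing over $d$ with the help of \eqref{eq:close}, we find
\[
\beta(fYX)-\beta(fXY)=\sum_{d\geqslant1}t_d^\circ\,(F_d-L_d)
=\sum_{f=uYv}\bigl(\beta(uY)\,\beta(v)-\beta(u)\,\beta(vY)\bigr),
\]
which is \eqref{eq:E} for $\tau=-\beta$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:B}}

We may now apply Corollary~\ref{cor:T} to $\tau=-\beta$, for which $T_1=1-B_1$
and $T_k=-B_k$ if $k\geqslant2$. This gives \eqref{eq:B}, provided that
$1-B_1=H_1^{-1}$.

The latter identity is known \cite{AB25,BEL26}, and here is the argument. A
hypermap with word $X^aY^b$ either is a blob, or has a bridge. In the second
case, delete the first bridge met from the root. This leaves a $1$-alternating
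blob on the side of the root, and an arbitrary $1$-alternating hypermap on the
other side. By the splitting rule, $H_1-1=B_1+B_1(H_1-1)$, that is,
$H_1(1-B_1)=1$. \qed

\section{Two complements}\label{sec:compl}

\subsection{The symmetry of $A_p$}

The next statement is obtained in \cite{BEL26} from the slice decomposition. To
keep this article self-contained, we deduce it from \eqref{eq:D} and
Lemma~\ref{lem:phi}.

\begin{prop}\label{prop:sym}
For every word $f$ we have $\alpha(fXY)=\alpha(fYX)$. By cyclicity, $\alpha(w)$
thus only depends on the numbers of $X$'s and $Y$'s in $w$.
\end{prop}

\begin{proof}
Set $c:=XY-YX$ and $\psi:=\partial\varphi/\partial t$. For linear forms
$\tau,\rho$, write
$\{\tau,\rho\}:=\sum_{f=uYv}\bigl(\tau(uY)\rho(v)-\tau(u)\rho(Yv)\bigr)$.
Differentiating the exchange relation gives
\begin{equation}\label{eq:dE}
\psi(fc)=\{\psi,\varphi\}+\{\varphi,\psi\}.
\end{equation}
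Let $\lambda(w)$ be the part of the sum \eqref{eq:D} in which no factor wraps
around the end of $w$. Then
\[
\psi=\lambda+\kappa,\qquad\text{where}\quad
\kappa(w):=\sum_{w=rYmXs}\lambda(m)\,\varphi(rs).
\]

In $\lambda(fXY)-\lambda(fYX)$, let $\Delta$ be the sum of the terms in which
the displayed $Y$ is not erased. It equals $\alpha(fc)$ plus a linear
combination of terms $\alpha(f'c)$ with $f'$ shorter than $f$. In the other
terms the displayed $Y$ ends a factor, so that
\begin{equation}\label{eq:lambda}
\lambda(fc)=\Delta+t\,\lambda(f)+\sum_{f=uXv}\bigl(\lambda(u)\varphi(Xv)-\lambda(uX)\varphi(v)\bigr)
=\Delta+\varphi(f)+\{\lambda,\varphi\}.
\end{equation}
The second equality holds because the same sum, taken over all the letters of
$f$ instead of the $X$'s only, telescopes to $\varphi(f)-t\lambda(f)$.

In $\kappa(fc)$, we separate the terms according to whether the chosen $X$ lies
in $f$ or not:
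\[
\kappa(fc)=\sum_{f=rYmXs}\lambda(m)\,\varphi(rsc)
+\sum_{f=uYv}\bigl(\varphi(uY)\lambda(v)-\varphi(u)\lambda(vY)\bigr)-\varphi(f).
\]
Expand $\varphi(rsc)$ by \eqref{eq:E}. The letters $Y$ of $s$ contribute
$\{\kappa,\varphi\}$ in total. Those of $r$ contribute
$\sum_{f=uYv}\bigl(\varphi(uY)\kappa(v)-\varphi(u)\kappa(vY)\bigr)$. As
$\psi=\lambda+\kappa$ is cyclic, we get
\begin{equation}\label{eq:kappa}
\kappa(fc)=\{\kappa,\varphi\}+\{\varphi,\psi\}-\varphi(f).
\end{equation}
Adding \eqref{eq:lambda} and \eqref{eq:kappa} and comparing with \eqref{eq:dE}
gives $\Delta=0$. Hence $\alpha(fc)=0$, by induction on the length of $f$.
\end{proof}

\subsection{A word on the coefficients $C_\sigma$}

Write $C_\sigma(a\to b)$ for the coefficient attached to the restriction of
$\sigma$ to $[\![a,b]\!]$ if this interval is stable under $\sigma$, and set it
to $0$ otherwise. The relations below are those which define the coefficients
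in \cite{Lej26}. As in \cite{EO05}, the main one is read off the poles of a
Tutte equation, but it is enough for us to do so when there are no white faces.

\begin{prop}\label{prop:C}
The coefficients of Theorem~\ref{th:H} are unique, and are invariant under
rotating the variables and the chords together. For $k\geqslant2$ they satisfy
$\sum_\sigma C_\sigma=0$ and
\begin{equation}\label{eq:C}
(y_k-y_{\sigma(1)})\,C_\sigma=\sum_{j=1}^{k-1}\frac{C_\sigma(1\to j)\,C_\sigma(j+1\to k)}{x_{j+1}-x_1}.
\end{equation}
Moreover, $C_\sigma\neq0$ for every plane permutation $\sigma$.
\end{prop}

\begin{proof}
Set all the $t_d^\circ$ to $0$, and let $m_n:=\varphi(X^n)$ and
$z_i:=\varphi(R_i)=\sum_nm_nx_i^{-n-1}$. The face degrees of a hypermap with
word $X^n$ now add up to $n$. Hence $m_0=t$ and, for $n\geqslant1$, $m_n$ is
$t^nt_n^\bullet$ plus a polynomial in $t,t_1^\bullet,\dots,t_{n-1}^\bullet$. So
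the $m_n$ are algebraically independent. A polynomial relation between
$z_1,\dots,z_k$ over $\Q(x_1,\dots,y_k)$ would therefore survive the
substitution $m_n=0$ for $n\geqslant k$. After this substitution, the $z_i$ are
obtained from $m_0,\dots,m_{k-1}$ by an invertible Vandermonde matrix, so the
relation is trivial. We may thus treat the $z_i$ as indeterminates.

Every $Y$ is now a bridge, so $\varphi(fY)=\sum_{f=uXv}\varphi(u)\varphi(v)$.
Take $f=R_1S_1\cdots R_kS_k$, and use the splitting rule, \eqref{eq:res} and
$R_{j+1}R_1=(R_1-R_{j+1})/(x_{j+1}-x_1)$. For $k=1$ we get
$H_1(x_1;y_1)=(1-z_1/y_1)^{-1}$, and for $k\geqslant2$,
\begin{equation}\label{eq:tutte}
(y_k-z_1)\,H(1\to k)=\sum_{j=1}^{k-1}
\frac{H(1\to j)-H(1\to j)\big|_{x_1=x_{j+1}}}{x_{j+1}-x_1}\,H(j+1\to k).
\end{equation}
Now, for $i=1,\dots,k$ in this order, multiply by $1-z_i/y_{\sigma(i)}$ and set
$z_i=y_{\sigma(i)}$. This operation extracts $C_\sigma$ from \eqref{eq:H}. It
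proves uniqueness, and hence the rotation invariance, which holds for $H_k$.
Applied to \eqref{eq:tutte} it gives \eqref{eq:C}, since the terms with
$x_1=x_{j+1}$ do not involve $z_1$ and vanish at the first step. Setting $t=0$
in \eqref{eq:H} gives $\sum_\sigma C_\sigma=0$.

We prove the last claim by induction on $k$. Let $\sigma$ be plane and
different from the cycle $\gamma\colon i\mapsto i-1$. After a rotation we have
$\sigma(1)\neq k$, and $[\![1,\sigma(1)]\!]$ is stable. Take the largest $j<k$
such that $[\![1,j]\!]$ is stable. The term of index $j$ in \eqref{eq:C} has a
pole at $x_1=x_{j+1}$ and no other term does, so $C_\sigma\neq0$. Finally,
reflecting the plane and reversing all edges preserves the weights and reverses
the words. By uniqueness, $C_\gamma$ is then $C_{\mathrm{Id}}$ with its
variables renamed.
\end{proof}

\section{Some final remarks}

The coefficients in \eqref{eq:H} and \eqref{eq:B} agree because $\varphi$ and
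$-\beta$ solve the same equation. They are universal because the face weights
cancel when two edge deletions are compared. For the same reason, the method
says nothing about $H_1$ itself. This series is the initial condition of the
recursion \eqref{eq:rec}, and to compute it one still turns to the spectral
curve \cite{Eyn16} or to slices \cite{AB25,BEL26}.

\end{document}
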